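\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Coded Sets and Cofinal Extensions]{Coded Sets Do Not Determine \\ Cofinal Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\into{\longrightarrow}
\def\pa{{\sf PA}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\DeclareMathOperator{\gcis}{GCIS}
\DeclareMathOperator{\cod}{Cod}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\scl}{Scl}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\begin{abstract}
Every countable, recursively saturated model $\MM$ of Peano Arithmetic has a cofinal extension $\NN \cong \MM$ and an automorphism that preserves the family of subsets of $M$ coded in $\NN$ but does not extend to $\NN$. Thus, the Kossak--Kotlarski criterion for extending automorphisms fails for cofinal extensions.
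\end{abstract}

\maketitle

Throughout, $\MM,\NN,\KK$, with or without decorations, are models of Peano Arithmetic (\pa) whose universes are $M,N,K$. All extensions are elementary. If $\MM \preccurlyeq \NN$ and $J \subseteq M$, then $\cod(\NN/J)$ consists of the sets $A \cap J$, where $A$ is definable with parameters in $\NN$. The members of $\cod(\NN/M)$ are the sets {\em coded} in $\NN$. A {\em cut} of $\MM$ is a nonempty proper initial segment with no last element; it is {\em exponentially closed} if it is closed under $x \mapsto 2^x$. We write $\gcis(\MM,\NN)$ for the largest subset of $M$ that is an initial segment of $\NN$, and we say that $\NN$ {\em fills} a cut $J$ if some element of $N$ lies above $J$ and below $M \backslash J$.

An automorphism $f$ of $\MM$ {\em preserves the sets coded in} $\NN$ if, for all $B \subseteq M$,
$$
B \in \cod(\NN/M) \Longleftrightarrow f[B] \in \cod(\NN/M).
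$$
This is clearly necessary for $f$ to extend to an automorphism of $\NN$. Kossak and Kotlarski proved that for most end extensions it is also sufficient.

\bigskip

{\sc Theorem A}: (\cite{kk1}) {\em Suppose that $\MM \prec \NN$ are countable and recursively saturated, that $\NN$ is an end extension of $\MM$, and that no $\omega$-sequence coded in $\NN$ is coinitial in $N \backslash M$. Then every automorphism of $\MM$ that preserves the sets coded in $\NN$ extends to $\NN$.}

\bigskip

In \cite{kk2} and \cite{kk3} they reached the same conclusion for cofinal extensions, but only under additional hypotheses on how $\MM$ sits in $\NN$. (See also Kossak's lecture \cite{lecture}.) This left open whether every cofinal extension of a countable, recursively saturated model has this {\em automorphism extension property}, and we know of no later answer. We show that the answer is no, even when the extension is as well behaved as possible at $\gcis(\MM,\NN)$.

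\bigskip

{\sc Theorem B}: {\em Every countable, recursively saturated $\MM$ has a cofinal extension $\NN \cong \MM$ and an automorphism that preserves the sets coded in $\NN$ but does not extend to $\NN$. Moreover, $J = \gcis(\MM,\NN)$ is a nonstandard, exponentially closed cut, $\NN$ does not fill $J$, and $\cod(\NN/J) = \cod(\MM/J)$.}

\bigskip

Behind Theorem~B is the fact that coded sets are far from determining a cofinal extension. The families $\cod(\NN/J)$, for $J = \gcis(\MM,\NN)$, are studied in \cite{coded}. Kossak and Schmerl \cite{bases} and Schmerl \cite{div} found $2^{\aleph_0}$ theories of pairs $(\NN,M)$ among extensions satisfying (1) below. The next theorem holds all of $\cod(\NN/M)$ fixed, although it distinguishes the extensions only over $\MM$.

\bigskip

{\sc Theorem C}: {\em If $J$ is an exponentially closed cut of a countable $\MM$, then there are countable cofinal extensions $\NN_I \succ \MM$, one for each infinite set $I$ of positive integers, such that$:$
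\begin{itemize}
\item[(1)] $\gcis(\MM,\NN_I) = J$, $\NN_I$ does not fill $J$, and $\cod(\NN_I/J) = \cod(\MM/J);$
\item[(2)] $\cod(\NN_I/M)$ does not depend on $I;$
\item[(3)] $\NN_I$ is elementarily embeddable in $\NN_{I'}$ over $\MM$ iff $I \subseteq I'$.
\end{itemize}}

\bigskip

If we give up the control at $J$, then the automorphism in Theorem~B can be any nontrivial one. However, no extension defeats the criterion while having its coded sets preserved by all automorphisms.

\bigskip

{\sc Theorem D}: {\em Let $\MM$ be countable and recursively saturated.
\begin{itemize}
\item[(1)] For each nontrivial $f \in \aut(\MM)$, there is a countable cofinal $\NN \succ \MM$ such that $f$ preserves the sets coded in $\NN$ but does not extend to $\NN$.
\item[(2)] If $\NN \succ \MM$ is countable and cofinal and every automorphism of $\MM$ preserves the sets coded in $\NN$, then every automorphism of $\MM$ extends to $\NN$.
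\end{itemize}}

\bigskip

The method for Theorems~B and~C comes from \cite{div}. The usual way to get a cofinal extension with a prescribed cut $J$ is to shrink finite sets while keeping their sizes above $J$. Schmerl shrinks trees instead, keeping their branching above $J$. A pigeonhole principle for trees still yields the conditions in Theorem~C(1), and the levels of the tree are left free to carry information that those conditions do not detect.

We follow this plan with a different measure of branching. Each coordinate of our generic branch lists the $\MM$-finite sets that contain the earlier part of the branch, and is otherwise nearly random. Hence, the type of a coordinate is coded by every later coordinate but is realized by no function of the others. Discarding levels then changes the realized types without changing the coded sets. That an object can answer membership questions like an ultrafilter without pointing to any element is also the phenomenon behind Farah's approximate homomorphisms that are far from all homomorphisms \cite{farah}. Unlike the extensions in \cite{div}, ours are not minimal, or even finitely generated, and we make no claim about that case.

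After the preliminaries of \S1, we develop the finite combinatorics in \S2 and build the generic branch in \S3. Theorems~B and~C are proved in \S4. Theorem~D is proved in \S5, which depends only on \S1.

\section{Preliminaries}

We fix notation, isolate the way in which one element can code the type of another, and list the standard facts that will be used.

\subsection{Notation} We identify $\MM$-finite sets and functions with their codes, and use the same letters for their interpretations in extensions of $\MM$. We write $\MM(c)$ for the model generated by $M \cup \{c\}$, and $\scl(a)$ for the Skolem closure of $a$. If $J$ is a cut, then $k > J$ means that $k \in M \backslash J$.

If $c$ belongs to the $\MM$-finite set $X$, then $\MM(c)$ is cofinal over $\MM$, and its elements are the $t(c)$, where $t$ is an $\MM$-finite function on $X$. The type $\tp(c/M)$ is determined by the $\MM$-finite subsets of $X$ that contain $c$, and we regard these sets as members of the type. A decreasing sequence of nonempty $\MM$-finite subsets of $X$ determines a complete type over $\MM$ provided that every $\MM$-finite $A \subseteq X$ includes or is disjoint from one of its terms.

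Automorphisms of $\MM$ act on types over $\MM$ through their parameters. If $f$ extends to $\NN$ and $p$ is realized in $\NN$, then so is $f(p)$. This is how we will show that automorphisms do not extend.

\subsection{Records} Suppose that $\MM \prec \NN$, that $X$ is $\MM$-finite, and that $\NN \models c \in X$. An element $z \in N$ is a {\bf record} of $c$ (on $X$) if, for every $\MM$-finite $A \subseteq X$,
$$
\NN \models A \in z \leftrightarrow c \in A.
$$
Nothing is required of the members of $z$ that are not in $M$.

\bigskip

{\sc Lemma 1.1}: {\em Let $\MM, \NN, X, c$ be as above.

$(1)$ Every set in $\cod(\MM(c)/M)$ has the form $\{m \in M : c \in A_m\}$, where $m \mapsto A_m$ is an $\MM$-definable function whose values are subsets of $X$.

$(2)$ If $z$ is a record of $c$, then $\cod(\MM(c)/M) \subseteq \cod(\MM(z)/M)$.}

\bigskip

{\it Proof}. Such a set is $\{m \in M : \NN \models \varphi(c,m)\}$ for some formula $\varphi$ with parameters in $M$. Let $A_m = \{x \in X : \varphi(x,m)\}$. If $z$ is a record of $c$, then the same set is $\{m \in M : \NN \models A_m \in z\}$. \qed

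\subsection{Recursive Saturation} The following facts can be found in \cite{kaye} and \cite{ksbook}.

\begin{itemize}
\item[(R1)] In a countable, recursively saturated structure, finite tuples of the same type are conjugate under an automorphism.
\item[(R2)] Let $\MM$ be countable and recursively saturated, and let $\Theta$ be a recursive theory in a finite extension of its language. If some expansion of $\MM$ satisfies $\Theta$, then some recursively saturated expansion does.
\item[(R3)] A cofinal extension of a recursively saturated model of \pa\ is recursively saturated \cite{ss}.
\item[(R4)] Countable, recursively saturated models of \pa\ with the same theory and the same standard system are isomorphic.
\end{itemize}

\section{Thick Trees}

Everything in this section is finite. Fix integers $b \geq 1$ and $h \geq 2$. Let $Z_0 = [0,b)$, and recursively let
$$
T_i = Z_0 \times \cdots \times Z_{i-1} \quad (1 \leq i \leq h), \qquad Z_i = \PP(\PP(T_i)) \quad (1 \leq i < h).
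$$
Let $T = T_h$. For $x = (x_0, \ldots, x_{h-1}) \in T$, let $x \res i = (x_0, \ldots, x_{i-1})$. The {\em nodes} of $X \subseteq T$ are the sequences $x \res i$, where $x \in X$ and $i \leq h$, and the {\em level} of $x \res i$ is $i$. If $s$ is a node of $X$ of level $i < h$, then
$$
X(s) = \{z \in Z_i : s \cat z \mbox{ is a node of } X\}.
$$
We can specify a subset $Y \subseteq X$ by choosing nonempty sets $Y(s) \subseteq X(s)$, starting at the root $\varnothing$.

Let $\mu_i$ be the uniform probability measure on $Z_i$. For $1 \leq i < h$, $s \in T_i$ and $D \subseteq \PP(T_i)$, let
$$
[s;D] = \{z \in Z_i : \mbox{for all } A \in D, \ A \in z \Longleftrightarrow s \in A\}.
$$
Thus, $\mu_i([s;D]) = 2^{-|D|}$.

\bigskip

{\sc Definition 2.1}: Let $k,d \geq 1$. For $1 \leq i < h$ and $s \in T_i$, a set $W \subseteq Z_i$ is $(k,d)$-{\bf thick at} $s$ if $\mu_i(W \cap [s;D]) \geq 1/d$ whenever $D \subseteq \PP(T_i)$ and $|D| \leq k$. A set $X \subseteq T$ is a $(k,d)$-{\bf tree} if $|X(\varnothing)| \geq k$ and $X(s)$ is $(k,d)$-thick at $s$ for each node $s$ of $X$ whose level is in $[1,h)$.

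\bigskip

A $(k,d)$-tree remains one if $k$ is decreased or $d$ is increased. If $k \leq b$, then $T$ is a $(k,2^k)$-tree. The first lemma is the counterpart of \cite[Lemma~3.3]{div}.

\bigskip

{\sc Lemma 2.2}: {\em If $X$ is an $(rk,d)$-tree and $t : X \into [0,r)$, then $t$ is constant on some $(k,rd)$-tree $Y \subseteq X$.}

\bigskip

{\it Proof}. First observe that if $W = \bigcup_{v<r} W_v \subseteq Z_i$ is $(rk,d)$-thick at $s$, then some $W_v$ is $(k,rd)$-thick at $s$. Otherwise, choose for each $v$ a set $D_v$ with $|D_v| \leq k$ and $\mu_i(W_v \cap [s;D_v]) < 1/(rd)$. Then $D = \bigcup_v D_v$ has at most $rk$ elements and $\mu_i(W \cap [s;D]) < 1/d$, a contradiction.

Color the nodes of $X$ by recursion from level $h$ to level $0$. Each $x \in X$ gets color $t(x)$. A node $s$ with level in $[1,h)$ gets a color $v$ for which $\{z \in X(s) : s \cat z \mbox{ has color } v\}$ is $(k,rd)$-thick at $s$. The root gets a color shared by at least $k$ nodes of level $1$. Let $Y$ consist of those $x \in X$ for which every $x \res i$ has the color of the root. \qed

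\bigskip

{\sc Lemma 2.3}: {\em If $X$ is a $(k+1,d)$-tree, $1 \leq i < h$ and $A \subseteq T_i$, then $Y = \{x \in X : A \in x_i \Longleftrightarrow x \res i \in A\}$ is a $(k,d)$-tree.}

\bigskip

{\it Proof}. At nodes of level $i$ we have $Y(s) = X(s) \cap [s;\{A\}]$, and at all other nodes of $Y$ we have $Y(s) = X(s)$. \qed

\bigskip

A function $t$ on $T$ {\bf ignores} $j$ if $t(x) = t(y)$ whenever $x$ and $y$ differ only in coordinate $j$. The next lemma separates that coordinate from any such function.

\bigskip

{\sc Lemma 2.4}: {\em Suppose that $X$ is a $(2k,d)$-tree, $e = 2(2d)^h \leq b$, $1 \leq j < h$, and $t : T \into Z_j$ ignores $j$. Then there are $A \subseteq Z_j$ and a $(k,2de)$-tree $Y \subseteq X$ such that $x_j \in A$ and $t(x) \notin A$ for all $x \in Y$.}

\bigskip

{\it Proof}. Let $\mu$ be the uniform probability measure on $X(\varnothing) \times Z_1 \times \cdots \times Z_{h-1}$, and for $A \subseteq Z_j$ let $E_A$ be the set of $x$ in this product with $t(x) \in A$. We first find $A$ such that:
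\begin{itemize}
\item[(a)] $\mu(E_A) < (2d)^{-h}$;
\item[(b)] $X(s) \cap A$ is $(k,2de)$-thick at $s$, for each node $s$ of $X$ of level $j$.
\end{itemize}

Choose $A$ at random, including each element of $Z_j$ independently with probability $1/e$. The expected value of $\mu(E_A)$ is $1/e$. Since $(2d)^{-h} = 2/e$, (a) fails with probability at most $1/2$.

For (b), let $n = |T_j|$. Then $n \geq b \geq e \geq 8$, $k,d \leq n$, and $|Z_j| = 2^{2^n}$. Consider a node $s$ of $X$ of level $j$ and a set $D \subseteq \PP(T_j)$ with $|D| \leq k$. Let $V = X(s) \cap [s;D]$, so that $|V| \geq |Z_j|/d$. The mean of $|V \cap A|$ is $|V|/e$, and its variance is no larger. By Chebyshev's inequality, the probability that $|V \cap A| < |V|/(2e)$ is at most $4e/|V| \leq 4n^2/2^{2^n}$. There are at most $n2^{n(n+1)}$ pairs $(s,D)$. Hence, (b) fails with probability at most
$$
4n^3 \, 2^{n(n+1)}/2^{2^n} < 1/2.
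$$
So we can fix $A$ satisfying both (a) and (b).

For a sequence $s$ of length $i \leq h$ that has extensions in the product, let $\rho(s)$ be the proportion of those extensions that lie in $E_A$. Call $s$ {\em light} if $\rho(s) < (2d)^{i-h}$. The root is light by (a), and a light sequence of length $h$ is not in $E_A$.

Suppose that $s$ is light and has length $i < h$. Then $\rho(s)$ is the average of the $\rho(s \cat z)$, where $z$ ranges over $Z_i$ (or over $X(\varnothing)$, if $i = 0$). Therefore, the proportion of those $z$ for which $s \cat z$ is not light is less than $1/(2d)$. If $i = j$, then more is true: because $t$ ignores $j$, we have $\rho(s \cat z) = \rho(s)$ for all $z$, so every $s \cat z$ is light.

Let $Y$ consist of those $x \in X$ such that $x_j \in A$ and every $x \res i$ is light. At the root, at least half of $X(\varnothing)$ is kept. At a level $i \notin \{0,j\}$, a set of measure less than $1/(2d)$ is removed from $X(s)$, so what remains is $(k,2d)$-thick at $s$. At level $j$, we have $Y(s) = X(s) \cap A$, and (b) applies. Thus, $Y$ is as required. \qed

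\bigskip

The probabilities above are ratios of sizes of finite sets, and all the proofs in this section go through in \pa. From now on, we apply the lemmas inside models.

\section{Towers}

In the next definition, $T$, $T_i$ and $Z_i$ are the $\MM$-finite sets determined by $b,h \in M$ as in \S2.

\bigskip

{\sc Definition 3.1}: A {\bf tower} over $\MM$ is a structure $(\NN^*,M,b,h,c)$, where $\NN^*$ is a cofinal extension of $\MM$, $b,h \in M$ and $\NN^* \models c \in T$, such that the following hold for $J = \gcis(\MM,\NN^*)$.
\begin{itemize}
\item[(T1)] $J$ is an exponentially closed cut, $h > J$, $\NN^*$ does not fill $J$, and $\cod(\NN^*/J) = \cod(\MM/J)$.
\item[(T2)] $c_0 \notin M$, and for each $m > J$, $c_0$ belongs to an $\MM$-finite set of size at most $m$.
\item[(T3)] If $i \in M$ and $1 \leq i < h$, then $c_i$ is a record of $c \res i$ on $T_i$.
\item[(T4)] If $j \in M$, $1 \leq j < h$, and $t : T \into Z_j$ is an $\MM$-finite function that ignores $j$, then there is an $\MM$-finite $A$ such that $c_j \in A$ and $t(c) \notin A$.
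\end{itemize}

\bigskip

The class of towers is axiomatized by a recursive set of first-order sentences. Indeed, elementarity is a scheme, $J$ is definable in $(\NN^*,M)$, and the last clause of (T1) says that every $\NN^*$-finite set agrees on $J$ with an $\MM$-finite set.

If (T2) holds for a cut $J$, then
\begin{equation} \tag{$*$}
\gcis(\MM,\MM(c_0)) \subseteq J.
\end{equation}
For, if $m > J$ and $c_0$ is in the $\MM$-finite set $V$ with $|V| \leq m$, then the position of $c_0$ in the increasing enumeration of $V$ is less than $m$ and is not in $M$.

\bigskip

{\sc Theorem 3.2}: {\em If $J$ is an exponentially closed cut of a countable $\MM$, then there is a countable tower over $\MM$ with $\gcis(\MM,\NN^*) = J$.}

\bigskip

{\it Proof}. Choose $h > J$, and let $b = 2^{h^h}$. Let
$$
H = \{d \in M : d \leq 2^{h^n} \mbox{ for some } n < \omega\}.
$$
This cut contains $2^h$, lies below $b$, and is closed under multiplication and under $d \mapsto d^h$. Call an $\MM$-finite $X \subseteq T$ {\bf good} if $\MM$ thinks that it is a $(k,d)$-tree for some $k$ and $d$ with $J < k \leq h$ and $d \in H$. Since $T$ is an $(h,2^h)$-tree, it is good.

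We claim that each of the following can be arranged by passing from a good $X$ to a good $Y \subseteq X$.
\begin{itemize}
\item[(G1)] Given an $\MM$-finite function $g$ on $T$ whose values are sets, there is $m > J$ such that $g(x) \cap [0,m)$ is the same for all $x \in Y$.
\item[(G2)] Given $m > J$, we have $|Y(\varnothing)| \leq m$.
\item[(G3)] Given $1 \leq i < h$ and an $\MM$-finite $A \subseteq T_i$, every $x \in Y$ satisfies $A \in x_i \Longleftrightarrow x \res i \in A$.
\item[(G4)] Given $1 \leq j < h$ and an $\MM$-finite $t : T \into Z_j$ that ignores $j$, there is an $\MM$-finite $A$ such that $x_j \in A$ and $t(x) \notin A$ for all $x \in Y$.
\end{itemize}

Let $k$ and $d$ witness that $X$ is good. For (G1), exponential closure and overspill give $m > J$ with $4^m \leq k$. Lemma~2.2, applied to the $2^m$ possible values of $g(x) \cap [0,m)$, produces a $(2^m,2^md)$-tree, which is good. For (G2), keep just $\min(k,m)$ elements of $X(\varnothing)$ and everything above them. Lemma~2.3 gives (G3). Finally, $\lfloor k/2 \rfloor > J$, and both $e = 2(2d)^h$ and $2de$ are in $H$. In particular, $e \leq b$, so Lemma~2.4 gives (G4).

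Since $\MM$ is countable, there is a decreasing sequence of good sets that meets every instance of (G1) -- (G4). By (G1), each $\MM$-finite subset of $T$ includes or is disjoint from some term, so the sequence determines a complete type. Let $c$ realize this type, and let $\NN^* = \MM(c)$.

Consider an element $t(c)$ of $N^*$, and apply (G1) to $g(x) = \{t(x)\}$. On some term of the sequence, either $t$ is constant, or else $t \geq m$ for some $m > J$. So every element of $N^* \backslash M$ lies above some element of $M \backslash J$. Hence, $J \subseteq \gcis(\MM,\NN^*)$, and $\NN^*$ does not fill $J$.

If $B$ is definable in $\NN^*$, then $B \cap [0,h) = g(c)$ for some $\MM$-finite $g$. By (G1), $g(c)$ agrees on $J$ with $g(x)$ for some $x \in M$. Hence, $\cod(\NN^*/J) = \cod(\MM/J)$.

The function $x \mapsto x_0$ is not constant on any good set, so $c_0 \notin M$. The rest of (T2) follows from (G2), and then $(*)$ shows that $\gcis(\MM,\NN^*) = J$. Conditions (T3) and (T4) follow from (G3) and (G4). \qed

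\bigskip

Given a tower over $\MM$ and an arbitrary set $I \subseteq \{i \in M : 1 \leq i < h\}$, let $\NN_I$ be the elementary submodel of $\NN^*$ generated by
$$
M \cup \{c_0\} \cup \{c_i : i \in I\}.
$$
The next lemma says that the realized types determine $I$, while the coded sets see no more than how far up $I$ goes.

\bigskip

{\sc Lemma 3.3}: {\em Let a tower over $\MM$ be given, let $J = \gcis(\MM,\NN^*)$, and let $I,I'$ be nonempty subsets of $\{i \in M : 1 \leq i < h\}$.

$(1)$ $\gcis(\MM,\NN_I) = J$, $\NN_I$ does not fill $J$, and $\cod(\NN_I/J) = \cod(\MM/J)$.

$(2)$ If every element of $I$ is less than some element of $I'$, then $\cod(\NN_I/M) \subseteq \cod(\NN_{I'}/M)$.

$(3)$ If $j \in M$ and $1 \leq j < h$, then $\tp(c_j/M)$ is realized in $\NN_I$ iff $j \in I$.}

\bigskip

{\it Proof}. (1) Since $\MM(c_0) \preccurlyeq \NN_I \preccurlyeq \NN^*$, this follows from (T1) and $(*)$.

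(2) A set in $\cod(\NN_I/M)$ is defined using parameters from $M$ and finitely many $c_i$ with $i \in I \cup \{0\}$. Choose $i' \in I'$ above all these indices. The set is then in $\cod(\MM(c \res i')/M)$. By (T3) and Lemma~1.1(2), it is in $\cod(\MM(c_{i'})/M)$, and so in $\cod(\NN_{I'}/M)$.

(3) Suppose that $j \notin I$ and that $y \in N_I$ realizes $\tp(c_j/M)$. Then $y = t(c)$ for an $\MM$-finite function $t$ that ignores $j$. Since $y \in Z_j$, we may replace the values of $t$ outside $Z_j$ by $\varnothing$, and so assume that $t : T \into Z_j$. By (T4), some $\MM$-finite set contains $c_j$ but not $y$, a contradiction. The converse is trivial. \qed

\section{Proving Theorems B and C}

Theorem~C needs only the standard levels of a tower.

\bigskip

{\it Proof of Theorem}~C. Take the tower given by Theorem~3.2, and consider the models $\NN_I$ for infinite sets $I$ of positive integers. Parts (1) and (2) follow from the corresponding parts of Lemma~3.3. If $\NN_I$ is elementarily embeddable in $\NN_{I'}$ over $\MM$, then $\NN_{I'}$ realizes $\tp(c_j/M)$ for each $j \in I$, so $I \subseteq I'$ by Lemma~3.3(3). Conversely, if $I \subseteq I'$, then $\NN_I \preccurlyeq \NN_{I'}$. \qed

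\bigskip

Automorphisms cannot move standard levels. For Theorem~B we therefore use nonstandard ones, in a tower that has enough automorphisms of its own.

\bigskip

{\it Proof of Theorem}~B. Let $\MM$ be countable and recursively saturated. Closing a nonstandard element under exponentiation yields a nonstandard, exponentially closed cut. By Theorem~3.2, there is a countable tower over $\MM$ with a nonstandard $\ell \in \gcis(\MM,\NN^*)$.

Use a bijection to transfer $\NN^*$ to the set $M$. We get an expansion of $\MM$ by finitely many symbols, naming the operations and order of $\NN^*$, the embedding of $\MM$ in $\NN^*$, and $b,h,c,\ell$. A recursive theory says that these symbols describe a tower over $\MM$ in which $\ell$ is a nonstandard element of $\gcis(\MM,\NN^*)$. By (R2), we may therefore assume that
$$
(\NN^*,M,b,h,c,\ell)
$$
is countable and recursively saturated. Let $J = \gcis(\MM,\NN^*)$ for this tower.

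The interval $[1,\ell]$ is infinite, so any finitely many formulas fail to distinguish some two of its elements. By recursive saturation, there are distinct $a,a' \in [1,\ell]$ having the same type in the displayed structure. By (R1), this structure has an automorphism $g$ with $g(a) = a'$. Let $f$ be the restriction of $g$ to $M$, and let
$$
I = \{a + n\ell : n < \omega\}, \qquad I' = \{a' + n\ell : n < \omega\}.
$$
These are disjoint subsets of $J \backslash \{0\}$, and every element of either one is less than some element of the other. We show that $\NN = \NN_I$ and $f$ are as required.

Since $g$ fixes $c$ and $\ell$, it fixes $c_0$ and maps $c_{a+n\ell}$ to $c_{a'+n\ell}$. So $g$ maps $\NN_I$ onto $\NN_{I'}$. By Lemma~3.3(2),
$$
\{f[B] : B \in \cod(\NN_I/M)\} = \cod(\NN_{I'}/M) = \cod(\NN_I/M).
$$
Thus, $f$ preserves the sets coded in $\NN$.

The type $p = \tp(c_a/M)$ is realized in $\NN$. But $f(p) = \tp(c_{a'}/M)$ and $a' \notin I$, so $\NN$ omits $f(p)$ by Lemma~3.3(3). Thus, $f$ does not extend to $\NN$.

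The assertions about $J$ follow from (T1) and Lemma~3.3(1). In particular, $\MM$ and $\NN$ have the same standard system, so $\NN \cong \MM$ by (R3) and (R4). \qed

\section{Proving Theorem D}

The two parts of Theorem~D have unrelated proofs, and we give each its own subsection.

\subsection{One Automorphism} When $f$ is given in advance, we add records one at a time. To keep $f(p)$ omitted, we preserve a stronger property, using an averaging argument of the kind that Kunen \cite{kunen} applied to ultrafilters in random real extensions. Recursive saturation is not needed here.

Let $\KK$ be $\MM$ or a cofinal extension of it, and let $Y$ be $\MM$-finite. A {\em distribution} on $Y$ in $\KK$ is what $\KK$ thinks is a rational-valued probability measure on $Y$. A nonnegative rational of $\KK$ is {\em infinitesimal} if it is less than $1/n$ for each standard $n \geq 1$. A complete type $q$ over $\MM$ that contains $Y$ is {\bf null} in $\KK$ if every distribution on $Y$ in $\KK$ gives infinitesimal measure to some $\MM$-finite subset of $Y$ belonging to $q$. Point masses show that such a $q$ is omitted in $\KK$.

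\bigskip

{\sc Lemma 5.1}: {\em If $\MM$ is countable and $f \in \aut(\MM)$ is nontrivial, then there is a cofinal extension $\MM(c)$ in which $f(\tp(c/M))$ is null.}

\bigskip

{\it Proof}. Let $F$ be the largest initial segment that $f$ fixes pointwise. It is a cut. It is also closed under multiplication, since each $x \leq a^2$ has the form $ya+z$ with $y,z \leq a$. Call an $\MM$-finite set {\em large} if its size is not in $F$. Fix a large $X_0$, and let $Y = f(X_0)$.

\smallskip

{\sf Claim}: If $X \subseteq X_0$ is large and $\langle \nu_x : x \in X_0 \rangle$ is an $\MM$-finite family of distributions on $Y$, then there are a large $X' \subseteq X$ and an infinitesimal $\varepsilon$ such that $\nu_x(f(X')) \leq \varepsilon$ for all $x \in X'$.

\smallskip

By overspill, there is $e > F$ with $e^2 \leq |X|$. Let $\langle P_i : i < e \rangle$ be an $\MM$-finite sequence of disjoint subsets of $X$, each of size $e$. Let $\langle Q_j : j < f(e) \rangle$ be its image under $f$, so that $f(P_i) = Q_{f(i)}$. Let $e' = \min(e,f(e))$, and note that $e' > F$. For $i,j < e'$, let $w(i,j)$ be the average of $\nu_x(Q_j)$ over $x \in P_i$. Then $\sum_j w(i,j) \leq 1$ for each $i$.

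For $1 \leq n < e'$, form the directed graph on $[0,e')$ with an edge from $i$ to $j$ whenever $i \neq j$ and $w(i,j) \geq 1/n$. Its out-degrees are at most $n$, so each nonempty subgraph has a vertex with at most $2n$ neighbors. It therefore has a proper coloring $\chi(n,\cdot) : [0,e') \into [0,2n]$, and we may take $\chi$ to be $\MM$-finite. If $n,i \in F$, then $\chi(n,i) \in F$, so $\chi$ and $f(\chi)$ agree at $(n,i)$. By overspill, they agree on $[1,e'') \times [0,e'')$ for some $e''$ with $F < e'' \leq e'$.

By the definition of $F$, there is $u < \min(e'',f^{-1}(e''))$ with $f(u) \neq u$. For standard $n \geq 1$, the color $\chi(n,u)$ is standard, so
$$
\chi(n,f(u)) = f(\chi)(n,f(u)) = f(\chi(n,u)) = \chi(n,u).
$$
Hence, $w(u,f(u)) < 1/n$ for all such $n$, and $\varepsilon = 2w(u,f(u))$ is infinitesimal. The set $X' = \{x \in P_u : \nu_x(Q_{f(u)}) \leq \varepsilon\}$ contains at least half of $P_u$, so it is large. Since $f(X') \subseteq Q_{f(u)}$, the claim is proved.

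If a large set is split into two $\MM$-finite pieces, then one of them is large. So there is a decreasing sequence of large subsets of $X_0$ that determines a complete type $p$ and has, for each family $\langle \nu_x : x \in X_0 \rangle$, a term $X'$ as in the claim. Let $c$ realize $p$. Every distribution on $Y$ in $\MM(c)$ is $\nu_c$ for one of these families, and it gives infinitesimal measure to the corresponding set $f(X') \in f(p)$. \qed

\bigskip

{\sc Lemma 5.2}: {\em Suppose that $\KK$ is a countable cofinal extension of $\MM$, that $q$ is null in $\KK$, and that $S$ is an arbitrary bounded subset of $M$. Then there is $\KK(z)$, cofinal over $\KK$, in which $q$ is null and $S = \{i \in M : i \in z\}$.}

\bigskip

{\it Proof}. Let $a \in M$ bound $S$, and give the set $\Omega$ of $\KK$-finite subsets of $[0,a)$ the uniform measure. Consider the following requirements on $z \in \Omega$: that $i \in z$, for $i \in S$; that $i \notin z$, for $i \in M \backslash S$ with $i < a$; and that $z \notin E$, for each $\KK$-finite $E \subseteq \Omega$ of infinitesimal measure. Any $n < \omega$ requirements of the first two kinds hold on a set of measure at least $2^{-n}$. So the requirements are finitely satisfiable. Let $z$ realize them all.

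A distribution on $Y$ in $\KK(z)$ has the form $\nu_z$, where $\langle \nu_v : v \in \Omega \rangle$ is a $\KK$-finite family of distributions. Let $\nu$ be the average of this family. Since $q$ is null in $\KK$, there are $A \in q$ and a nonstandard $r \in K$ with $\nu(A) \leq 1/r^2$. The set $\{v \in \Omega : \nu_v(A) > 1/r\}$ has measure at most $1/r$, so it does not contain $z$. Hence, $\nu_z(A)$ is infinitesimal. \qed

\bigskip

{\it Proof of Theorem}~D(1). Let $\KK_0 = \MM(c)$ be as in Lemma~5.1, and let $p = \tp(c/M)$. Using Lemma~5.2 and the usual bookkeeping, build $\KK_0 \preccurlyeq \KK_1 \preccurlyeq \cdots$, with union $\NN$, so that $f(p)$ is null in each $\KK_n$ and the following holds. Whenever $y \in N$ belongs to an $\MM$-finite set $X$ and
$$
S = \{A \in M : A \subseteq X \mbox{ and } y \in A\},
$$
then both $f[S]$ and $f^{-1}[S]$ are coded in $\NN$.

Since $\NN$ realizes $p$ and omits $f(p)$, the automorphism $f$ does not extend. Now let $B$ be coded in $\NN$. By Lemma~1.1(1), $B = \{m \in M : A_m \in S\}$ for some $S$ as above and some $\MM$-definable function $m \mapsto A_m$. Applying $f$ to the parameters of this function gives a definable function $m \mapsto A'_m$ such that $f[B] = \{m \in M : A'_m \in f[S]\}$. Hence, $f[B]$ is coded in $\NN$. In the same way, so is $f^{-1}[B]$. \qed

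\subsection{All Automorphisms} We will use Lov\'asz's theorem \cite{lovasz}: if $r \geq 1$ and the $r$-element subsets of $[0,b)$ are colored with at most $b-2r+1$ colors, where $b \geq 2r$, then some two disjoint ones have the same color. Matou\v{s}ek's proof \cite{matousek} is finite combinatorics, and it goes through in \pa.

Call an element of an extension of $\MM$ {\em small} if it is less than every nonstandard element of $\MM$. The extensions generated by one small nonstandard element are the humble extensions of \cite{div}. The following theorem includes Theorem~D(2).

\bigskip

{\sc Theorem 5.3}: {\em Let $\MM$ be countable and recursively saturated, and let $\NN$ be a countable cofinal extension of $\MM$. The following are equivalent$:$
\begin{itemize}
\item[(1)] Every automorphism of $\MM$ extends to $\NN$.
\item[(2)] Every automorphism of $\MM$ preserves the sets coded in $\NN$.
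\item[(3)] $\NN$ is generated over $\MM$ by its small elements.
\end{itemize}}

\bigskip

{\it Proof}. The implication $(1) \Longrightarrow (2)$ is trivial.

\smallskip

$(2) \Longrightarrow (3)$: Let $c \in N$, and let $b \in M$ be nonstandard with $c < b$. Let $S$ be the set of $\MM$-finite $A \subseteq [0,b)$ that contain $c$. This set is coded in $\NN$, so by (2) it has only countably many images under $\aut(\MM)$. Its stabilizer is then a closed subgroup of countable index, and so is open by the Baire Category Theorem. Hence, there is $a \in M$ such that $b \in \scl(a)$ and every automorphism fixing $a$ maps $S$ onto itself.

We claim that every $A \in S$ meets $\scl(a)$. Suppose that $A \in S$ does not. Consider the recursive type, in variables $B$ and $B'$, which says that $B$ and $B'$ are disjoint subsets of $[0,b)$, that $A \subseteq B \cup B'$, and that $\varphi(B,a) \leftrightarrow \varphi(B',a)$ for each formula $\varphi$.

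Finitely many of the $\varphi$'s induce an $a$-definable coloring of the subsets of $[0,b)$ with a standard number $k$ of colors. Let $r = \lfloor (b-k)/2 \rfloor$. By Lov\'asz's theorem in $\MM$, there are disjoint $r$-element sets $B,B'$ of the same color. The least such pair is in $\scl(a)$. Then $[0,b) \backslash (B \cup B')$ is an $a$-definable set with at most $k+1$ elements, so all its elements are in $\scl(a)$. Therefore, $A \subseteq B \cup B'$.

So the type is finitely satisfiable, and some $B,B' \in M$ realize it. By (R1), an automorphism fixing $a$ maps $B$ to $B'$, so $B \in S$ iff $B' \in S$. But $c \in A$, so $c$ is in exactly one of $B$ and $B'$. This contradiction proves the claim.

By recursive saturation, there is $s \in M$ with $\scl(a) = \{(s)_i : i < \omega\}$. For nonstandard $n \in M$, the set $[0,b) \backslash \{(s)_i : i < n\}$ is disjoint from $\scl(a)$, so by the claim it does not contain $c$. Hence, in $\NN$, there is a least $i$ with $c = (s)_i$, and this $i$ is small.

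\smallskip

$(3) \Longrightarrow (1)$: Let $f \in \aut(\MM)$ and $m \in M$. The formulas $\varphi(\bar x,m)$ and $\varphi(\bar x,f(m))$ agree on standard tuples $\bar x$. By overspill, they agree on all tuples below some nonstandard element of $\MM$, and so, in $\NN$, on all tuples of small elements. Thus, the union of $f$ and the identity on the small elements is an elementary permutation of a generating set of $\NN$. It extends to an automorphism of $\NN$. \qed

\bigskip

{\sc Remark}: The proof of $(2) \Longrightarrow (3)$ used only that each coded set has countably many automorphic images. So, for a countable, recursively saturated $\MM$ and a countable cofinal $\NN$ for which the criterion fails, the automorphisms preserving the coded sets form a subgroup of uncountable index in $\aut(\MM)$.

\end{document}
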